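\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{float}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}
\begin{document}
\title{A 1.695-Approximation for Bipartite\\ Stochastic Matching with Timeouts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study \emph{Stochastic Matching} in weighted bipartite graphs. Edges exist independently with known probabilities, a probed edge that exists must be matched, and each node tolerates a limited number of probes. Adamczyk, Grandoni and Mukherjee gave a $2.845$-approximation. The best factor known so far is $1.724$, due to Derakhshan, Ghasemi and MacRury. We obtain $1.695$, for arbitrary timeouts on both sides.

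Our algorithm rounds a configuration LP that treats the last probe of a node separately. It holds back likely edges at the start, and compensates them with one maximum weight matching at the end. We do not reach the factor $\ee/(\ee-1)\approx1.582$ known for timeouts on one side. We show that no rounding which probes only independently proposed edges can reach it.
\end{abstract}

\section{Introduction}

An instance of bipartite \emph{Stochastic Matching} is a simple graph $G=(A\cup B,E)$ with a probability $p_e\in(0,1]$ and a weight $w_e>0$ for each edge, and a \emph{timeout} $t_v\geq1$ for each node. Edge $e$ is present with probability $p_e$, independently of the others, and its state is revealed only by probing it. A probed edge that is present joins the matching for good. We may probe $e$ only while both its endpoints are unmatched, and at most $t_v$ probes may be spent on the set $\delta(v)$ of edges at $v$. The benchmark $\mathbb{E}[OPT]$ is the expected weight collected by the best adaptive strategy.

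Bansal et al.~\cite{BGLMNR} gave a $3$-approximation, which Adamczyk, Grandoni and Mukherjee~\cite{AGM} improved to $2.845$. The current record is due to Derakhshan, Ghasemi and MacRury~\cite{DGM}. They collect a fraction $(19-67\ee^{-3})/27-\varepsilon\approx0.5801$ of $\mathbb{E}[OPT]$, which is a $1.724$-approximation.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm for Stochastic Matching in bipartite graphs whose expected profit is at least $0.59\cdot\mathbb{E}[OPT]$. In particular, it is a $1.695$-approximation.
\end{theorem}

We start from the scheme of~\cite{DGM}. Nodes of $B$ arrive in random order and propose edges according to a configuration LP. Each node of $A$ decides on the spot which proposals to probe. The constant $0.5801$ arises at a node with timeout $3$ that expects two proposals with $p_e\approx0$ and one with $p_e=1$.

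We add three ingredients. First, we strengthen the LP so that a node can be close to this worst case only if much of its load lies on edges of large probability. Second, such a node refuses these edges for a short initial period, which helps all its other edges. Third, we end with a maximum weight matching among the nodes that can still be probed. This step favours edges of large probability, and repays exactly those that were held back.

The difficulty lies in the third step. Both endpoints of an edge must survive, and the two events can be negatively correlated. We use the fact that a node of $B$ has at most one successful proposal. Where this does not suffice, nodes of $A$ stop accepting proposals slightly early.

The natural target is $1-1/\ee$, which is known when all timeouts on one side are unbounded or equal to one~\cite{BM,BGMMS,DGM}. We fall short of it, and it remains open. Section~\ref{sec:limit} shows that it cannot be reached by a better way of choosing among the proposals.

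\subsection{Related work}

Chen et al.~\cite{CIKMR} introduced the unweighted problem, and Adamczyk~\cite{A} proved that greedy is a $2$-approximation for it. For weighted general graphs, the factor $3.709$ of~\cite{AGM} was lowered by Baveja et al.~\cite{BCNSX}, Brubach et al.~\cite{BGMMS} and Pollner et al.~\cite{PRSW}. The last of these gives $2.532$ when all timeouts are at least two. We do not improve that bound. Without timeouts, Gamlath et al.~\cite{GKS} obtained $1-1/\ee$ in bipartite graphs, and Peng and Tang~\cite{PT} recently obtained $0.698$.

Several of our tools are borrowed. The configuration LP on side $B$ comes from~\cite{BM,BGMS}, and its use with two-sided timeouts from~\cite{DGM}. Simulated probes appear in~\cite{AGM,GKS,DGM}, and exponential attenuation in~\cite{LS}. A maximum weight matching is used for edges of large probability already in~\cite{AGM}, where it is run instead of the LP rounding. Derakhshan and Farhadi~\cite{DF} use a second round on leftover nodes in the model without timeouts. Yan~\cite{Yan} discards some edges early and repays them late in online matching.

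\section{Stochastic Matching}

\subsection{The linear program}

For $v\in B$, let $\mathcal{S}_v$ be the set of sequences of at most $t_v$ distinct edges of $\delta(v)$. For $e\in\sigma\in\mathcal{S}_v$, let $r_\sigma(e)$ be the product of $1-p_f$ over the edges $f$ that precede $e$ in $\sigma$. Put $r_\sigma(e)=0$ if $e\notin\sigma$. Consider the following LP, where each $\lambda_v$ is a probability distribution on $\mathcal{S}_v$:
\begin{align}
\max\ & \sum_{e\in E}w_ep_ex_e && \text{(LP-LAST)}\nonumber\\
\text{s.t. } & x_e=\sum_{\sigma\in\mathcal{S}_v}\lambda_v(\sigma)\,r_\sigma(e), && \forall v\in B,\ e\in\delta(v);\label{lp:conf}\\
& \sum_{e\in\delta(u)}(x_e-y_e)\leq t_u-1, && \forall u\in A;\label{lp:time}\\
& \sum_{e\in\delta(u)}\big(y_e+p_e(x_e-y_e)\big)\leq1, && \forall u\in A;\label{lp:last}\\
& 0\leq y_e\leq x_e, && \forall e\in E.\nonumber
\end{align}

\begin{lemma}\label{lem:lp}
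The optimal value $LP$ of \emph{LP-LAST} is at least $\mathbb{E}[OPT]$. An optimal solution can be found in polynomial time.
\end{lemma}
\begin{proof}
For $e=uv$ with $u\in A$, let $x_e$ be the probability that $OPT$ probes $e$. Let $y_e$ be the probability that $e$ is its $t_u$-th probe at $u$. The objective equals $\mathbb{E}[OPT]$, and \eqref{lp:time} is clear. Constraint~\eqref{lp:last} holds because the events ``the $t_u$-th probe at $u$ takes place'' and ``an earlier probe matches $u$'' are disjoint.

For \eqref{lp:conf}, fix the coins of $OPT$ and the states of the edges outside $\delta(v)$. Let $\sigma$ list the probes that $OPT$ makes at $v$ if all of $\delta(v)$ is absent. Then $OPT$ always follows $\sigma$ up to its first present edge. Take $\lambda_v$ to be the law of $\sigma$.

By the equivalence of optimization and separation~\cite{GLS}, it suffices to maximize $\sum_ec_er_\sigma(e)$ over $\sigma\in\mathcal{S}_v$ for any given $c$. Edges with $c_e\leq0$ can be dropped. Exchanging neighbours shows that the others may be ordered by non-increasing $c_e/p_e$. Dynamic programming then finds the best subsequence of length at most $t_v$.\qed
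\end{proof}

Fix an optimal solution and write $z_e=p_ex_e$. By \eqref{lp:conf} and \eqref{lp:last}, the vector $z$ is a fractional matching. Let $a^+=\max\{a,0\}$ and
\[
\varphi(p)=\frac{(1-p)(\ee^p-1)}{p}=1-\sum_{k\geq1}\frac{k\,p^k}{(k+1)!}.
\]
This function is concave and decreasing on $[0,1]$. It satisfies $\varphi(p)\leq1-p/2$ and $\varphi(p)\leq(\ee-1)(1-p)$. For $u\in A$ define, with all sums over $e\in\delta(u)$,
\begin{align*}
Z_u&=\sum z_e, & F_u&=\sum x_e\varphi(p_e),\\
Q_u&=\sum z_e(2p_e-1)^+, & b_u&=\sum p_e(x_e-y_e).
\end{align*}
We drop the index $u$ when it is clear, and write $n=t_u-1$. The next lemma says that $F$ and $Z$ can both be large only if $Q$ is large.

\begin{lemma}\label{lem:last}
We have $0\leq b\leq Z\leq1$, and
\[
F\leq n+\varphi(Z)-b/2,\qquad Q\geq1-3(1-Z)-b.
\]
\end{lemma}
\begin{proof}
We have $Z=b+\sum p_ey_e$. So \eqref{lp:last} gives $Z\leq 1$, $\sum y_e\leq1$ and $\sum y_e(1-p_e)\leq1-Z$. Put mass $y_e$ at each point $p_e$, and the remaining mass at the point $1$. This distribution has mean at least $Z$, so $\sum y_e\varphi(p_e)\leq\varphi(Z)$ by Jensen's inequality. By \eqref{lp:time}, $\sum(x_e-y_e)\varphi(p_e)\leq n-b/2$. Finally,
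\[
Q\geq\sum y_ep_e(2p_e-1)\geq\sum y_ep_e-2\sum y_e(1-p_e)\geq Z-b-2(1-Z).\tag*{\qed}
\]
\end{proof}

\subsection{The algorithm}

We need a bound on the chance that a timeout is not exhausted. For an integer $n\geq1$ let
\[
P_n(\mu)=\begin{cases}\pr{\Poi(\mu)\leq n}, & 0\leq\mu\leq n,\\[2pt]
P_n(n)-\frac12(\mu-n)-\frac14(\mu-n)^2, & \mu>n.\end{cases}
\]
On $[0,n]$ its derivative is $-\ee^{-\mu}\mu^n/n!$, which decreases and stays above $-1/2$. Hence $P_n$ is concave and decreasing. The following lemma is proved in Appendix~\ref{app:tail}.

\begin{lemma}\label{lem:tail}
If $S$ is a sum of independent Bernoulli variables and $\mathbb{E}[S]\leq\mu$, then $\pr{S\leq n}\geq P_n(\mu)$.
\end{lemma}

Each edge $e\in\delta(u)$, $u\in A$, gets a time window $[\alpha_e,1-\eta_u]$ and an \emph{approval probability} $a_e(\tau)$, which is zero outside the window. Let
\[
\eta_0=0.072,\qquad\kappa=0.285,\qquad s(P)=\min\{\eta_0P,\ P/2-\kappa\}.
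\]
If $t_u=1$, we set $\alpha_e=0$, $\eta_u=\eta_0$ and $a_e(\tau)=\ee^{-x_e\tau}$. If $t_u\geq2$, we set $\pi_u=P_n(n+\varphi(Z_u))$ and
\begin{align*}
\eta_u&=\min\{\eta_0,\ 0.45\,(0.76-Z_u)^+\}, &
\alpha_u&=\begin{cases}\min\{0.02,\ \ee^{-Z_u}s(\pi_u)^+\}, & Z_u\geq0.8,\\ 0, & Z_u<0.8,\end{cases}\\
\alpha_e&=\alpha_u(2p_e-1)^+, & a_e(\tau)&=\ee^{-z_e(\tau-\alpha_e)}.
\end{align*}
In this case we also write $H_u=\sum_{e\in\delta(u)}z_e\alpha_e=\alpha_uQ_u$.

\begin{algorithm}[t]
\caption{Approximation algorithm for bipartite Stochastic Matching.}\label{alg:main}
\begin{enumerate}
\item Solve LP-LAST. Each $v\in B$ draws $\sigma_v\sim\lambda_v$ and a uniform time $\tau_v\in[0,1]$.
\item In increasing order of $\tau_v$, node $v$ \emph{proposes} the edges of $\sigma_v$ one by one. For a proposed edge $e=uv$:
\begin{enumerate}
\item Approve $e$ with probability $a_e(\tau_v)$.
\item If $e$ is approved and $u$ is open, probe $e$. Otherwise simulate the probe with a coin of bias $p_e$.
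\item If the real or simulated outcome is positive, $v$ stops proposing.
\end{enumerate}
\item Let $R$ be the set of unprobed edges whose endpoints are both unmatched and have a probe left. Probe the edges of a maximum weight matching in $R$ with respect to the weights $w_ep_e$.
\end{enumerate}
\end{algorithm}

Algorithm~\ref{alg:main} uses the following terms. An approved proposal is a \emph{hit} if its outcome is positive and a \emph{miss} otherwise, whether the outcome is real or simulated. A node $u\in A$ is \emph{open} as long as $\delta(u)$ has seen no hit and fewer than $t_u$ misses. Thus all probes are legal.

For the analysis we draw all outcomes and approval coins of Step~2 in advance. The true state of $e$ is its outcome if Step~2 probes it, and a fresh coin otherwise. The \emph{record} of $v\in B$ consists of $\tau_v$, $\sigma_v$, and the outcomes and coins on $\delta(v)$. Records are independent, and the record of $v$ determines its proposals, hits and misses. It contains at most one hit. By \eqref{lp:conf}, each edge $e$ is proposed with probability $x_e$, at a uniformly distributed time.

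Our first estimate concerns Step~2. Define
\[
\Psi_T(Z,F)=\int_0^T\ee^{-Z\tau}P_n(F\tau)^+\dd\tau .
\]
For $t_u\geq2$ put $\Psi=\Psi_{1-\eta_u}(Z_u,F_u)$ and $\Gamma_u=\Psi+H_u(\Psi-\alpha_u/2)$. For $t_u=1$ put $\Gamma_u=1-\ee^{-(1-\eta_0)}$.

\begin{lemma}\label{lem:first}
Step~2 probes each edge $e\in\delta(u)$ with probability at least $(\Gamma_u-\alpha_e)x_e$.
\end{lemma}
\begin{proof}
Let $\tau\leq1-\eta_u$. If $t_u=1$, an edge $f\in\delta(u)$ has no approved proposal before $\tau$ with probability $\ee^{-x_f\tau}$. Also $\sum_fx_f\leq1$ by \eqref{lp:time} and \eqref{lp:last}. So $e$ is probed with probability at least $x_e\int_0^{1-\eta_0}\ee^{-\tau}\dd\tau$.

Let $t_u\geq2$. Integrating $a_f$ gives, for every $f\in\delta(u)$,
\begin{equation}\label{eq:hit}
\pr{\text{no hit on $f$ before $\tau$}}=\ee^{-z_f(\tau-\alpha_f)^+}.
\end{equation}
A miss is $(1-p_f)/p_f$ times as likely as a hit. By convexity of the exponential,
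\begin{align}
&\pr{\text{miss on $f$ before $\tau$}\mid\text{no hit on $f$ before $\tau$}}\nonumber\\
&\qquad=\frac{1-p_f}{p_f}\Big(\ee^{z_f(\tau-\alpha_f)^+}-1\Big)\leq\tau x_f\varphi(p_f).\label{eq:miss}
\end{align}
Different edges at $u$ belong to different records. So, given that no $f\neq e$ has a hit before $\tau$, their misses are independent and have total mean at most $F\tau$. By Lemma~\ref{lem:tail}, a proposal of $e$ at time $\tau\geq\alpha_e$ is approved and finds $u$ open with probability at least
\[
g(\tau)=\exp\Big(-\sum_{f\in\delta(u)}z_f(\tau-\alpha_f)^+\Big)P_n(F\tau)^+ .
\]
As $g\leq1$, edge $e$ is probed with probability at least $x_e\big(\int_0^{1-\eta_u}g-\alpha_e\big)$. If $\alpha_u=0$, the integral is $\Psi$. Otherwise use $\min\{\tau,\alpha_f\}\geq\alpha_f\min\{1,\tau/\alpha_u\}$ to get
\[
g(\tau)\geq\ee^{-Z\tau}P_n(F\tau)^+\big(1+H\min\{1,\tau/\alpha_u\}\big).
\]
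The right-hand side integrates to at least $\Psi+H(\Psi-\alpha_u/2)$.\qed
\end{proof}

The term with $H$ is what every edge at $u$ gains from the late openings. With Lemma~\ref{lem:last}, bounding $\Gamma_u$ is a matter of calculus, which we carry out in Appendix~\ref{app:num}.

\begin{lemma}\label{lem:num}
For every $u\in A$ we have $\Gamma_u\geq0.59$.
\end{lemma}

\paragraph{Patching with a matching.}
It remains to show that Step~3 repays the loss $\alpha_e$. We first check that every node of $A$ turns down enough late proposals.

\begin{lemma}\label{lem:supply}
For every $u\in A$, either $\eta_u=\eta_0$, or $t_u\geq2$ and
\[
\int_{1/2}^{1-\eta_u}\ee^{H_u-Z_u\tau}\dd\tau\leq\kappa.
\]
\end{lemma}
\begin{proof}
Suppose $\eta_u<\eta_0$, so that $t_u\geq2$. The function $I(Z)=\int_{1/2}^1\ee^{-Z\tau}\dd\tau$ is convex and decreasing. If $Z\geq0.8$, the integral is at most $\ee^{0.02}I(0.8)<0.282$. If $0.76\leq Z<0.8$, it is at most $I(0.76)<0.2845$. If $Z<0.76$, then
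\[
-I'(Z)\leq\ee^{-Z}\int_0^{1/2}(1-\theta)\ee^{0.76\,\theta}\dd\theta<0.45\,\ee^{-Z}.
\]
Convexity gives $I(Z)\leq I(0.76)+\eta_u\ee^{-Z}$. Removing $[1-\eta_u,1]$ from the range of integration saves at least $\eta_u\ee^{-Z}$.\qed
\end{proof}

\begin{lemma}\label{lem:second}
For every edge $e$ we have $p_e\cdot\pr{e\in R}\geq\alpha_e$.
\end{lemma}
\begin{proof}
Let $e=uv$ with $u\in A$, and write $p,x,z$ for $p_e,x_e,z_e$. We may assume $\alpha_e>0$. Then $t_u\geq2$, $\eta_u=0$, $p>1/2$, and $s:=s(\pi_u)>0$.

Let $N$ be the event that $\delta(u)\setminus\{e\}$ sees no hit. Let $K$ be the event that it sees at most $n$ misses. Neither depends on the record of $v$. By \eqref{eq:hit}, \eqref{eq:miss} and Lemmas~\ref{lem:last} and~\ref{lem:tail},
\[
\pr{N}\geq\ee^{z-Z_u},\qquad\pr{K\mid N}\geq\pi_u .
\]
Call $v$ \emph{free} if it proposes nothing, or if its last proposal is not really probed. A free node is unmatched after Step~2 and has a probe left. Hence $e\in R$ whenever $N$ and $K$ hold, $v$ is free, and $e$ was not probed. We consider two disjoint ways in which this can happen.

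\emph{Edge $e$ is not proposed.} This has probability $1-x$. Fix $\sigma_v$ and the outcomes on $\delta(v)$ accordingly. The time $\tau_v$ is still uniform. We claim that
\begin{equation}\label{eq:free}
\pr{K\text{ and $v$ is free}\mid N}\geq s.
\end{equation}
This is clear if $v$ proposes nothing. Otherwise let $f=u'v$ be its last proposal, where $u'\neq u$. If $\eta_{u'}=\eta_0$, then $f$ is not approved when $\tau_v>1-\eta_0$. So the probability in \eqref{eq:free} is at least $\eta_0\pi_u\geq s$.

Now let $\eta_{u'}<\eta_0$ and $\tau\in[1/2,1-\eta_{u'}]$. Conditioning on $N$ keeps the records independent. For $v'\neq v$, a hit on $u'v'$ excludes a hit on $uv'$. Therefore the conditioning can only raise the probability of a hit on $u'v'$ before $\tau$. To be probed, $f$ must be approved, and no other edge at $u'$ may have had a hit. By \eqref{eq:hit},
\[
\pr{f\text{ is probed}\mid N,\ \tau_v=\tau}\leq\prod_{f'\in\delta(u')}\ee^{-z_{f'}(\tau-\alpha_{f'})}=\ee^{H_{u'}-Z_{u'}\tau}.
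\]
For $\tau>1-\eta_{u'}$ this probability is zero. By Lemma~\ref{lem:supply}, the probability in \eqref{eq:free} is at least
\[
\int_{1/2}^1\big(\pr{K\mid N}-\pr{f\text{ is probed}\mid N,\ \tau_v=\tau}\big)\dd\tau\geq\frac{\pi_u}2-\kappa\geq s .
\]
This proves the claim.

\emph{Edge $e$ is proposed with a positive outcome, but is not approved.} Then $e$ is the last proposal of $v$ and is not probed, so $v$ is free. By \eqref{eq:hit} this event has probability at least $z-1+\ee^{-z}$. It is independent of $N$ and $K$.

We add the two contributions. Using $\pi_u\geq s/\eta_0\geq10s$ and $\ee^z(z-1)+1\geq z^2/2$,
\begin{align*}
\pr{e\in R}&\geq\ee^{z-Z_u}\big((1-x)s+(z-1+\ee^{-z})\pi_u\big)\\
&\geq\ee^{-Z_u}s\,\big((1+z)(1-x)+5z^2\big).
\end{align*}
The last bracket equals $1-(1-p)x+z(5z-x)$, which is at least $p$ because $p>1/2$. Hence $p\cdot\pr{e\in R}\geq p^2\alpha_u\geq(2p-1)\alpha_u=\alpha_e$.\qed
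\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:first} and~\ref{lem:num}, Step~2 earns at least $\sum_ew_ez_e(0.59-\alpha_e)$ in expectation.

The restriction of $z$ to $R$ is a fractional matching. Since $G$ is bipartite, the matching of Step~3 has weight at least $\sum_{e\in R}w_ep_ez_e$. The states of its edges are independent of Step~2. By Lemma~\ref{lem:second}, Step~3 therefore earns at least $\sum_ew_ez_e\alpha_e$ in expectation.

The total is at least $0.59\cdot LP$, and Lemma~\ref{lem:lp} completes the proof.\qed
\end{proof}

\section{A Limit of Independent Proposals}\label{sec:limit}

One might hope to reach $1-1/\ee$ by letting the nodes of $A$ choose more cleverly among their proposals. This fails even if they see all proposals in advance and may probe them in any order.

\begin{proposition}
There is an instance with an optimal solution $x$ of \emph{LP-LAST} for which the following holds. If each edge $e$ is proposed independently with probability $x_e$, then every strategy that probes only proposed edges earns less than $0.626\cdot LP$ in expectation.
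\end{proposition}
\begin{proof}
Take a star with centre $u\in A$, timeout $t_u=2$ and unit weights. It has $k$ edges with $p_e=1/2$, $x_e=1/k$, $y_e=0$, and $k$ edges with $p_e=1$, $x_e=y_e=1/(2k)$. This solution is feasible and has value $1$, so it is optimal.

Suppose that no edge of the second kind and $j$ edges of the first kind are proposed. Then $u$ stays unmatched with probability at least $2^{-\min\{j,2\}}$. As $k\to\infty$, the number $j$ tends in law to $\Poi(1)$. The resulting upper bound on the profit tends to $1-\ee^{-1/2}(1/4+1/\ee)<0.6253$.\qed
\end{proof}

The vector $x$ above comes from a genuine strategy: probe a random edge of the first kind, and then a random edge of the second kind. So further valid inequalities do not exclude it. To reach $1-1/\ee$, one must select the LP solution with care, correlate the proposals, or probe edges that were not proposed, as Step~3 does.

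\appendix

\section{The Tail Bound}\label{app:tail}

We prove Lemma~\ref{lem:tail} from two results of Hoeffding~\cite[Theorem~4 and Corollary~2.1]{Hoe}. Both concern a sum $S$ of $m$ independent Bernoulli variables with mean $\mu$.
\begin{enumerate}
\item For an integer $n\geq\mu$, we have $\pr{S\leq n}\geq\pr{\Bin(m,\mu/m)\leq n}$.
\item For fixed $m$ and $\mu$, the minimum of $\pr{S\leq n}$ is attained when the success probabilities take at most one value other than $0$ and $1$.
\end{enumerate}
Since $P_n$ is decreasing, we may assume $\mathbb{E}[S]=\mu$. For $\mu\leq n$, add variables that are identically zero and let $m\to\infty$ in the first result. This proves the lemma in that range.

Applying this to $n-1+\Bin(m,1/m)$ with $m\to\infty$ shows that $P_n(n)\leq2/\ee<3/4$. So $P_n(\mu)<0$ for $\mu\geq n+1$, and there is nothing to prove.

It remains to treat $\mu=n+\varepsilon$ with $0<\varepsilon<1$. By the second result, we may assume $S=n-j+\Bin(m,(j+\varepsilon)/m)$ for some $0\leq j\leq n$ and some $m\geq j+1$. If $j=0$, then
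\[
\pr{S\leq n}\geq1-\varepsilon\geq\tfrac34-\tfrac\varepsilon2-\tfrac{\varepsilon^2}4\geq P_n(\mu).
\]
If $j\geq1$, let $h(\theta)=\pr{\Bin(m,(j+\theta)/m)\leq j}$. The case $\mu=n$ gives $h(0)\geq P_n(n)$. Moreover $-h'(\theta)=\pr{\Bin(m-1,(j+\theta)/m)=j}$. It suffices to bound this by $(1+\theta)/2$ on $[0,1]$ and integrate.

For $m=j+1$, the probability is $((j+\theta)/(j+1))^j$. This is convex in $\theta$, at most $1/2$ at $\theta=0$, and equal to $1$ at $\theta=1$. For $m\geq j+2$, the point masses $q_i$ of this binomial law satisfy
\[
q_{j-1}q_{j+1}=q_j^2\cdot\frac{j}{j+1}\cdot\frac{m-1-j}{m-j}\geq\frac{q_j^2}4 .
\]
Hence $q_{j-1}+q_{j+1}\geq q_j$, and so $q_j\leq1/2$.\qed

\section{Computing the Guarantee}\label{app:num}

We prove Lemma~\ref{lem:num}. For $t_u=1$ we have $\Gamma_u=1-\ee^{-0.928}>0.6$. From now on $t=t_u\geq2$ and $\zeta=1-Z$. Let
\[
G_T(Z)=\Psi_T(Z,n+\varphi(Z)).
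\]
The function $\Psi_T(Z,F)$ is non-increasing in $Z$ and $F$, and non-decreasing in $T$. So Lemma~\ref{lem:last} gives $\Psi\geq G_T(Z)$ for every $T\leq1-\eta_u$, and in particular for $T=0.928$.

We reduce each range of $Z$ to its endpoints, by concavity or monotonicity. The numbers below are values of elementary expressions, and all tabulated entries are lower bounds. We use the fact that an integer $k$ is a median of $\Poi(k)$~\cite{Choi}.

\paragraph{Timeouts $2$ and $3$.}
For $a\in(0,1]$ define
\[
M_{a,T}(Z)=\int_0^T\ee^{-a\tau}\big(1+(a-Z)\tau\big)\,P_n\Big(\big(n+\varphi(a)+\varphi'(a)(Z-a)\big)\tau\Big)\dd\tau .
\]
We have replaced $\ee^{-Z\tau}$ and $\varphi(Z)$ by their tangents at $a$, so $M_{a,T}\leq G_T$. As a function of $Z$, the integrand is a non-negative decreasing linear function times an increasing concave one. Hence $M_{a,T}$ is concave. Splitting the integral where the argument of $P_n$ equals $n$ gives these values.
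\[
\begin{array}{c|c|c|l}
t & a & T & \text{lower bounds on }M=M_{a,T}\\\hline
2 & 0.5 & 0.928 & M(0)\geq0.6005,\quad M(0.6)\geq0.5914\\
2 & 0.7 & 0.928 & M(0.6)\geq0.5913,\quad M(0.76)\geq0.5798\\
2 & 0.9 & 1 & M(0.76)\geq0.5961,\quad M(0.88)\geq0.5907,\quad M(1)\geq0.5792\\
3 & 0.76 & 0.928 & M(0)\geq0.6080,\quad M(0.76)\geq0.5932\\
3 & 1 & 1 & M(0.76)\geq0.6028,\quad M(0.9)\geq0.5921,\quad M(1)\geq0.5801
\end{array}
\]

\paragraph{Larger timeouts.}
Let $\psi_t=\Psi_1(1,n)$ and $X\sim\Poi(t)$. Integrating term by term gives
\[
\psi_t=\frac1t\sum_{k<t}\Big(\frac nt\Big)^k\pr{X>k}=1-\ee^{-1}P_n(n)-\Big(1-\frac1t\Big)^t\pr{X\geq t}.
\]
Table~\ref{tab:high} lists $\psi_t$ for $t\leq7$, and $\psi_8>0.5917$. For $t\geq9$ we use $(1-1/t)^t\leq\ee^{-1}(1-\frac1{2t})$, $\pr{X\geq t}\geq\frac12$, and
\[
P_n(n)+\pr{X\geq t}-1=\int_n^{n+1}\frac{\ee^{-\mu}\mu^n}{n!}\dd\mu\leq\frac1{\sqrt{2\pi n}} .
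\]
These give $\psi_t\geq1-\ee^{-1}\big(1+\frac1{\sqrt{2\pi n}}-\frac1{4t}\big)$. The right-hand side increases with $t$ and exceeds $0.5904$ at $t=9$. In particular, $L_t:=1-1/\ee-\psi_t$ is at most $0.0495$ for all $t\geq4$.

Let $t\geq4$ and $Z\leq1$. Since $\tau\ee^{-Z\tau}\leq\ee^{-Z}$ on $[0,1]$,
\[
-\frac{\partial}{\partial F}\int_0^1\ee^{-Z\tau}P_n(F\tau)\dd\tau\leq\ee^{-Z}\,\frac{1-P_n(F)}{F}.
\]
For $F=n+\theta$ with $\theta\in[0,1]$, the last fraction is at most $0.118+\theta/5$. Here we use Table~\ref{tab:high} for $n=3,4$, and $P_n(n)\geq1/2$ for $n\geq5$. Also $\ee^{-Z\tau}\leq\ee^{1-Z}\ee^{-\tau}$. With $\rho(\varepsilon)=0.118\,\varepsilon+\varepsilon^2/10$, we obtain for $\varepsilon\in[0,1]$
\begin{equation}\label{eq:large}
\Psi_1(Z,n+\varepsilon)\geq\frac{1-\ee^{-Z}}Z-\ee^{1-Z}L_t-\ee^{-Z}\rho(\varepsilon).
\end{equation}
Replacing the first term by its tangent at $Z=1$ gives $G_1(Z)\geq\psi_t+m(\zeta)$ for $\zeta\leq0.24$, where
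\[
m(\zeta)=(1-2/\ee)\zeta-0.0495(\ee^\zeta-1)-\ee^{\zeta-1}\rho\big((\ee-1)\zeta\big).
\]
The function $m$ is concave, with $m(0)=0$, $m(0.1)>0.0117$ and $m(0.24)>0.0192$.

\paragraph{The range $Z\leq0.76$.}
Here $\alpha_u=0$, so $\Gamma_u=\Psi$. The fourth row of the first table settles $t=3$, and the first row settles $t=2$ with $Z\leq0.6$.

Let $t=2$ and $Z\in[0.6,0.76]$. The interval $[0.928,1-\eta_u]$ has length $0.45(Z-0.6)$. On it, the integrand of $\Psi$ is at least $\ee^{-0.76}P_1(1+\varphi(0.6))>0.18$. Hence
\[
\Psi\geq M_{0.7,\,0.928}(Z)+0.081(Z-0.6).
\]
This bound is concave, and by the second row it exceeds $0.59$ at both endpoints.

Let $t\geq4$ and $Z\in[Z_1,Z_2]$. Let $T$ be the value of $1-\eta_u$ at $Z_1$. Rescaling time and using $n\geq3$,
\[
\Psi\geq T\cdot\Psi_1\big(TZ_2,\ n+T\varphi(Z_1)-3(1-T)\big).
\]
We apply \eqref{eq:large} on the intervals $[0,0.45]$, $[0.45,0.65]$ and $[0.65,0.76]$, where $T=0.928$, $0.928$ and $0.9505$. This gives $\Psi\geq0.5939$, $0.5934$ and $0.5924$, respectively.

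\paragraph{The range $Z\geq0.76$.}
Here $\eta_u=0$. We have a concave lower bound $M(Z)$ on $G_1(Z)$: it is $M_{0.9,1}$ for $t=2$, $M_{1,1}$ for $t=3$, and $\psi_t+m(1-Z)$ for $t\geq4$. In all cases $M\geq0.579$ on $[0.76,1]$. Since $\alpha_u\leq0.02$,
\begin{equation}\label{eq:gamma}
\Gamma_u\geq\Psi+0.569\,\alpha_uQ\geq M(Z).
\end{equation}
For $t\geq8$ we are done, because $M\geq\psi_t>0.59$. For $t\leq7$, let $\zeta_1=0.12$ if $t=2$, and $\zeta_1=0.1$ otherwise. The values above show that $M>0.59$ for $\zeta\in[\zeta_1,0.24]$.

Finally, let $t\leq7$ and $\zeta\leq\zeta_1$. Define
\[
\Delta(\zeta)=\ee^{-1}s\big(P_n(n+(\ee-1)\zeta)\big),\qquad
d_t=\int_0^1\tau\ee^{-\tau}\,\pr{\Poi\big((n-\tfrac12)\tau\big)=n}\dd\tau .
\]
The function $\Delta$ is concave and decreasing, and $\Delta(0)<0.02$. As $\varphi(Z)\leq(\ee-1)\zeta$, we have $\alpha_u\geq\Delta(\zeta)^+$.

By concavity of $P_n$, we have $-\partial\Psi_1/\partial F\geq d_t$ for $F\in[n-\frac12,n+\varphi(Z)]$. Lemma~\ref{lem:last} therefore gives $\Psi\geq M(Z)+d_tb/2$ and $Q\geq1-3\zeta-b$. For each $t$ in Table~\ref{tab:high} we have $d_t/2\geq0.569\,\Delta(0)$. So the terms with $b$ in \eqref{eq:gamma} have a non-negative sum, and
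\[
\Gamma_u\geq\Lambda(\zeta):=M(1-\zeta)+0.569\big(\Delta(\zeta)-3\Delta(0)\zeta\big).
\]
The function $\Lambda$ is concave. By Table~\ref{tab:high} it exceeds $0.59$ at $0$ and at $\zeta_1$, which completes the proof.\qed

\begin{table}[h]
\centering
\caption{Lower bounds used for $Z$ close to $1$.}\label{tab:high}
$\begin{array}{c|c|c|c|c|r|c|c}
t & P_n(n) & \psi_t & d_t & \Delta(0) & \Delta(\zeta_1) & \Lambda(0) & \Lambda(\zeta_1)\\\hline
2 & 0.7357 & 0.5808 & 0.056 & 0.01948 & 0.0095 & 0.5902 & 0.5920\\
3 & 0.6766 & 0.5801 & 0.041 & 0.01792 & 0.0024 & 0.5902 & 0.5903\\
4 & 0.6472 & 0.58264 & 0.032 & 0.01420 & -0.0030 & 0.5906 & 0.5901\\
5 & 0.6288 & 0.5853 & 0.026 & 0.01082 & -0.0064 & 0.5914 & 0.5915\\
6 & 0.6159 & 0.5877 & 0.022 & 0.00845 & -0.0088 & 0.5925 & 0.5929\\
7 & 0.6063 & 0.5898 & 0.019 & 0.00667 & -0.0105 & 0.5935 & 0.5943
\end{array}$
\end{table}

\end{document}
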